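\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}\,}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{A short proof of the central limit theorem for an additive
functional of the fractional Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short, self-contained proof of the central limit theorem
of Hu, Nualart and Xu and of Nualart and Xu for additive functionals of the
$d$-dimensional fractional Brownian motion with
$\frac{1}{d+2}<H<\frac1d$. The Cauchy--Schwarz inequality bounds all moments
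in terms of the limiting variance. This gives tightness, and reduces the
theorem to functions whose Fourier transform vanishes near the origin, for
which the moments are easy to compute. The same proof covers every
$H<\frac1d$ and every integrable function with finite limiting variance.
\end{abstract}

\section{Introduction}

Consider a fractional Brownian motion $B=(B^1,\dots,B^d)$ in $\R^d$ whose Hurst
index satisfies $0<H<\frac1d$. Its occupation measure on $[0,t]$ has a density
$L_t(x)$, the local time, which can be chosen continuous in $(t,x)$
(see \cite{GH,Pi}). By scaling, for a real function $f\in L^1(\R^d)$ the variable
$n^{Hd-1}\int_0^{nt}f(B(s))\,ds$ converges in law to $L_t(0)\int f$. When
$\int f=0$ this limit is trivial, and the processes to study are
\[
F_n(t)=n^{-\theta/2}\int_0^{nt}f(B(s))\,ds,\qquad\text{where }\ \theta=1-Hd .
\]
For $0<\beta<2$, let $H_0^\beta$ consist of the real functions $f$ with
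$\int|f(x)|(1+|x|^\beta)\,dx<\infty$ and $\int f=0$, and for such $f$ put
\[
\|f\|_\beta^2=-\int_{\R^{2d}}f(x)f(y)|x-y|^\beta\,dx\,dy .
\]
Let $W$ denote a standard Brownian motion in $\R$, independent of $B$. Our aim
is a simple proof of the following result of Nualart and Xu \cite{NX}.

\begin{theorem}\label{th1}
Let $\frac1{d+2}<H<\frac1d$, $\beta=\frac1H-d$ and $f\in H_0^\beta$. As
$n\to\infty$, the process $F_n$ converges in law in $C([0,\infty))$ to
$\big(\sqrt{C_{H,d}}\,\|f\|_\beta\,W(L_t(0)),\,t\ge0\big)$, where
\[
C_{H,d}=\frac{2}{(2\pi)^{d/2}}\int_0^\infty w^{-Hd}\big(1-e^{-1/(2w^{2H})}\big)\,dw
=\frac{2^{1-\frac1{2H}}}{(1-Hd)\pi^{d/2}}\,\Gamma\Big(\frac{Hd+2H-1}{2H}\Big).
\]
\end{theorem}

The proof uses the hypothesis on $f$ only through one number. Write
$\iota=\sqrt{-1}$ and $\widehat f(x)=\int e^{-\iota x\cdot z}f(z)\,dz$, and define
\begin{equation}\label{sigma}
\sigma(f)^2=\frac{2}{(2\pi)^d}\int_0^\infty\!\!\int_{\R^d}|\widehat f(x)|^2
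e^{-\frac12|x|^2u^{2H}}\,dx\,du
=c_{H,d}\int_{\R^d}|\widehat f(x)|^2|x|^{-1/H}\,dx .
\end{equation}
Here $c_{H,d}\in(0,\infty)$ comes from the integration in $u$. Thus $\sigma(f)$
is a weighted $L^2$ norm of $\widehat f$. In the setting of Theorem \ref{th1} it
equals $\sqrt{C_{H,d}}\,\|f\|_\beta$ (Lemma \ref{constant}), and what we
actually prove is the following statement.

\begin{theorem}\label{th2}
Let $0<H<\frac1d$, and let $f\in L^1(\R^d)$ be real with $\sigma(f)<\infty$. Then
$F_n$ converges in law in $C([0,\infty))$ to
$\big(\sigma(f)\,W(L_t(0)),\,t\ge0\big)$.
\end{theorem}

The Brownian case of Theorem \ref{th1} goes back to Papanicolaou, Stroock and
Varadhan \cite{PSV}. Hu, Nualart and Xu \cite{HNX} treated $H>\frac1{d+1}$ by the
method of moments and a truncation argument. Nualart and Xu \cite{NX} reached
the full range with a chaining argument, which replaces the factors in a
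Fourier integral one at a time and estimates each error with suitably chosen
H\"older exponents. For the limit of the even moments they rely on \cite{HNX}.
Hong, Liu and Xu \cite{HLX} refined the chaining argument. They cover other
Gaussian processes, functions with nonzero integral, and smaller values of $H$
when $f$ has a vanishing first moment. For $d=1$, Jaramillo, Nourdin, Nualart
and Peccati \cite{JNNP} proved convergence of the finite-dimensional
distributions by a different route, through the Clark--Ocone formula and an
asymptotic version of Knight's theorem.

Our proof needs no chaining, no truncation in time and no modulus of continuity
for $\widehat f$. It rests on two observations. First, one application of the
Cauchy--Schwarz inequality bounds each $L^{2k}$ norm of $F_n(t)$ by a constant
times $\sigma(f)t^{\theta/2}$. This yields tightness, and it also lets us
approximate $f$ in the norm $\sigma$, so we may assume that $\widehat f=0$ near
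the origin. Second, for such $f$ two consecutive frequencies in the moment
formula cannot both be small. Counting powers of $n$ then leaves a single
term, whose limit follows from dominated convergence.

We keep from \cite{HNX,NX} the Fourier expression for the moments and the
rescaling of every other time gap, which explains the independent noise in the
limit. Splitting a product of Fourier factors by the Cauchy--Schwarz inequality
is a known device in the study of local times, see Rosen \cite{Ro}. A norm
weighted by a convolution square, as in Proposition \ref{energy}, is used for
L\'evy processes by Le Jan, Marcus and Rosen \cite{LMR}. Approximation in the norm
given by the limiting variance is in the spirit of Kipnis and Varadhan \cite{KV}.

Section 2 collects standard facts, with proofs. Section 3 contains the moment
bound and two short lemmas, and Section 4 completes the argument. No result
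of \cite{HNX,NX} is assumed. We write $c$ for finite positive constants that may
vary between occurrences and never depend on $n$.

\section{Preliminaries}

The coordinates of $B$ are independent centered Gaussian processes, and
$2\,\E B^1(t)B^1(s)=t^{2H}+s^{2H}-|t-s|^{2H}$. Let
$D_m=\{s\in\R^m:0<s_1<\dots<s_m\}$. For $s\in D_m$ and $x\in(\R^d)^m$ we use the
conventions $s_0=0$ and $x_{m+1}=0$, and we set
\[
\Psi_m(s,x)=\exp\Big(-\frac12\Var\sum_{i=1}^m x_i\cdot\big(B(s_i)-B(s_{i-1})\big)\Big).
\]
The first lemma is the classical local nondeterminism property \cite{Be,Pi}.

\begin{lemma}\label{lnd}
There are positive constants $\kappa=\kappa(H,m)$ and $A=A(H,d)$ such that, with
$u_i=s_i-s_{i-1}$,
\begin{equation}\label{lndp}
\Psi_m(s,x)\le\prod_{i=1}^m e^{-\kappa|x_i|^2u_i^{2H}},\qquad
\int_{\R^{md}}\Psi_m(s,x)\,dx\le A^m\prod_{i=1}^m u_i^{-Hd}.
\end{equation}
\end{lemma}

\begin{proof}
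By \cite{MV}, we may take $B^1(t)$ to be a constant multiple of
$\int_{\R}\big((t-q)_+^{H-1/2}-(-q)_+^{H-1/2}\big)\,dZ(q)$, where $Z$ is a two-sided
Brownian motion. The contribution of $q\in(s_{i-1},s_i)$ to $B^1(s_i)$ has
variance $\lambda u_i^{2H}$, with $\lambda=\lambda(H)>0$. It is independent of the
remaining part of $B^1(s_i)$ and of $B^1(s_1),\dots,B^1(s_{i-1})$. Hence each of the
variables $u_i^{-H}(B^1(s_i)-B^1(s_{i-1}))$ has conditional variance at least
$\lambda$ given the preceding ones, and their covariance matrix $R$ satisfies
$\det R\ge\lambda^m$. The integral in \eqref{lndp} equals
$(2\pi)^{md/2}(\det R)^{-d/2}\prod u_i^{-Hd}$, which gives the second bound. Since
$R$ has trace $m$, its eigenvalues are at most $m$, and therefore at least
$(\lambda/m)^m$. This gives the first bound.
\end{proof}

Let $f\in L^1(\R^d)$, and let $\phi$ be a bounded measurable function on
$[0,\infty)$ with compact support. Fourier inversion of the density of
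$(B(s_1),\dots,B(s_m))$, with the $i$th frequency written as $x_i-x_{i+1}$, gives
\begin{equation}\label{moment}
\E\Big(\int_0^\infty\phi(s)f(B(s))\,ds\Big)^m
=\frac{m!}{(2\pi)^{md}}\int_{D_m}\int_{\R^{md}}
\prod_{i=1}^m\big[\phi(s_i)\widehat f(x_i-x_{i+1})\big]\,\Psi_m(s,x)\,dx\,ds .
\end{equation}
By \eqref{lndp} and $Hd<1$, the right side converges absolutely, also with
$|\phi|$ and $|f|$ in place of $\phi$ and $f$. This justifies the use of Fubini's
theorem.

To treat finite-dimensional distributions, we take real numbers $a_j$ and times
$b_j\ge 0$, $1\le j\le N$, and put
\begin{equation}\label{phi}
\phi=\sum_{j=1}^N a_j\one_{(0,b_j]},\qquad
Y=\sum_{j=1}^N a_jW(L_{b_j}(0)),\qquad
\Lambda=\int_0^\infty\phi(t)^2\,dL_t(0).
\end{equation}

\begin{lemma}\label{limit}
The law of $Y$ is determined by its moments. Those of odd order vanish, and
\begin{equation}\label{Ymom}
\E Y^{2k}=\frac{(2k)!}{2^k(2\pi)^{kd}}\int_{D_k}\int_{\R^{kd}}
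\prod_{j=1}^k\phi(t_j)^2\,\Psi_k(t,y)\,dy\,dt .
\end{equation}
\end{lemma}

\begin{proof}
Let $p_\varepsilon$ be the $N(0,\varepsilon I_d)$ density and
$\Lambda_\varepsilon=\int\phi(t)^2p_\varepsilon(B(t))\,dt$. As $\varepsilon\to0$,
$\Lambda_\varepsilon\to\Lambda$ almost surely, because $L_t(\cdot)$ is continuous
with compact support. By \eqref{moment} and dominated convergence,
$\E\Lambda_\varepsilon^k$ tends to $k!(2\pi)^{-kd}$ times the integral in
\eqref{Ymom}. This holds for all $k$, so by uniform integrability the limit is
$\E\Lambda^k$. Given $B$, the variable $Y$ is $N(0,\Lambda)$, and the moment formulas
follow. The second bound in \eqref{lndp} shows that $\E\Lambda^k\le c^kk!$ with $c$
independent of $k$. Thus $\E e^{zY}=\E e^{z^2\Lambda/2}$ is finite for small real
$z$, and the moments determine the law.
\end{proof}

\begin{lemma}\label{constant}
Under the hypotheses of Theorem \ref{th1},
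$\sigma(f)^2=C_{H,d}\|f\|_\beta^2<\infty$.
\end{lemma}

\begin{proof}
Computing the Gaussian integral in $x$ and using $\int f=0$, we get
\[
\frac1{(2\pi)^d}\int|\widehat f(x)|^2e^{-\frac12|x|^2u^{2H}}dx
=-\frac{u^{-Hd}}{(2\pi)^{d/2}}\iint f(y)f(z)\big(1-e^{-|y-z|^2/(2u^{2H})}\big)\,dy\,dz .
\]
Integrate in $u$ and substitute $u=|y-z|^{1/H}w$. Fubini's theorem applies, since
$\iint|f(y)f(z)|\,|y-z|^\beta\,dy\,dz<\infty$ and the integral defining $C_{H,d}$
converges when $Hd<1<Hd+2H$. The closed form of $C_{H,d}$ follows from the
substitution $v=1/(2w^{2H})$ and
$\int_0^\infty v^{-1-\beta/2}(1-e^{-v})\,dv=\frac2\beta\Gamma(1-\frac\beta2)$.
\end{proof}

\section{Technical estimates}

Fix $m$, take $\kappa$ from Lemma \ref{lnd}, and let
$\rho_T(x)=\int_0^Te^{-\kappa|x|^2u^{2H}}du$ for $T>0$. By scaling,
\begin{equation}\label{rho}
\int_{\R^d}\rho_T(x)\,dx=c\,T^\theta,\qquad\rho_T(x)\le c\,|x|^{-1/H},
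\end{equation}
with constants independent of $T$. For $a\ge0$, we use \eqref{lndp} and integrate
over the gaps $s_1-a,\,s_2-s_1,\dots,s_m-s_{m-1}$, noting that $s_1\ge s_1-a$. This
gives
\begin{equation}\label{gaps}
\int_{a<s_1<\dots<s_m<a+T}\Psi_m(s,x)\,ds\le\prod_{i=1}^m\rho_T(x_i).
\end{equation}
The next proposition is the main estimate of the paper.

\begin{proposition}\label{energy}
Let $f\in L^1(\R^d)$ be real, and let $\phi$ be a bounded measurable real function
vanishing outside $[a,a+T]$. For every $k\ge1$,
\[
\E\Big(\int_0^\infty\phi(s)f(B(s))\,ds\Big)^{2k}
\le c\,\|\phi\|_\infty^{2k}\,T^{k\theta}\sigma(f)^{2k},
\]
where $c$ depends only on $H$, $d$ and $k$.
\end{proposition}

\begin{proof}
Take $m=2k$ and $\mu(dx)=\rho_T(x)\,dx$. One of $|x|$ and $|x-z|$ is at least
$|z|/2$, so \eqref{rho} implies
\[
\int\rho_T(x)\rho_T(x-z)\,dx
\le c\,|z|^{-1/H}\int\big(\rho_T(x)+\rho_T(x-z)\big)\,dx
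=c\,T^\theta|z|^{-1/H}.
\]
Consequently
\[
Q:=\iint|\widehat f(x-y)|^2\,\mu(dx)\,\mu(dy)\le c\,T^\theta\sigma(f)^2,
\qquad
Q':=\mu(\R^d)\int|\widehat f|^2\,d\mu\le c\,T^\theta\sigma(f)^2 .
\]
By \eqref{moment} and \eqref{gaps}, the moment is at most $c\|\phi\|_\infty^{2k}$
times
\[
\int\prod_{i=1}^{2k}|\widehat f(x_i-x_{i+1})|\,d\mu^{\otimes2k}
\le\Big(\int\prod_{i\text{ odd}}|\widehat f(x_i-x_{i+1})|^2\,d\mu^{\otimes2k}\Big)^{\frac12}
\Big(\int\prod_{i\text{ even}}|\widehat f(x_i-x_{i+1})|^2\,d\mu^{\otimes2k}\Big)^{\frac12}.
\]
In each product on the right, different factors involve different variables.
The first integral is therefore $Q^k$. In the second, $x_1$ does not appear and
the last factor is $|\widehat f(x_{2k})|^2$, so its value is $Q^{k-1}Q'$.
\end{proof}

\begin{lemma}\label{dense}
Let $f\in L^1(\R^d)$ be real with $\sigma(f)<\infty$, and let $\varepsilon>0$. There
is a real $g\in L^1(\R^d)$ such that $\widehat g=0$ near the origin and
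$\sigma(f-g)\le\varepsilon$.
\end{lemma}

\begin{proof}
Choose a real Schwartz function $\chi$ with
$\one_{\{|x|\le\delta\}}\le\widehat\chi(x)\le\one_{\{|x|\le2\delta\}}$, and put
$g=f-f*\chi$. Then $\widehat g(x)=0$ for $|x|\le\delta$, and
$\sigma(f-g)^2\le c_{H,d}\int_{|x|\le2\delta}|\widehat f(x)|^2|x|^{-1/H}dx$, which
tends to $0$ with $\delta$.
\end{proof}

The last lemma expresses the asymptotic independence of long and short
increments observed in \cite{HNX}. Given $\tau,v\in(0,\infty)^k$ and
$y,z\in(\R^d)^k$, let $t_j=\tau_1+\dots+\tau_j$, and define $s^n\in D_{2k}$ and
$x^n\in(\R^d)^{2k}$ by
\begin{equation}\label{change}
s^n_{2j-1}-s^n_{2j-2}=n\tau_j,\qquad s^n_{2j}-s^n_{2j-1}=v_j,\qquad
x^n_{2j-1}=n^{-H}y_j,\qquad x^n_{2j}=z_j .
\end{equation}
Both $s^n_{2j-1}/n$ and $s^n_{2j}/n$ tend to $t_j$.

\begin{lemma}\label{indep}
As $n\to\infty$, we have
$\Psi_{2k}(s^n,x^n)\to\Psi_k(t,y)\prod_{j=1}^ke^{-\frac12|z_j|^2v_j^{2H}}$.
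\end{lemma}

\begin{proof}
We must find the limiting covariances of
\[
U_j=n^{-H}\big(B^1(s^n_{2j-1})-B^1(s^n_{2j-2})\big),\qquad
V_j=B^1(s^n_{2j})-B^1(s^n_{2j-1}).
\]
By self-similarity, the covariance matrix of $(U_j)$ tends to that of
$(B^1(t_j)-B^1(t_{j-1}))$. Clearly $\E V_j^2=v_j^{2H}$. For $i\ne j$, $\E V_iV_j$ is
the integral of $H(2H-1)|q-q'|^{2H-2}$ over two intervals of fixed length at a
distance of order $n$, so it tends to $0$. Finally, for $0\le q\le s^n_{2k}$, the
number $2\,\E V_jB^1(q)$ is a difference of two increments of $|\cdot|^{2H}$ over
subintervals of $[-cn,cn]$ of length $v_j$. It is thus $O(1+n^{2H-1})$, and
$\E U_iV_j=O(n^{-H}+n^{H-1})\to0$ for all $i,j$.
\end{proof}

\section{Proof of Theorem \ref{th1}}

By Lemma \ref{constant}, it is enough to prove Theorem \ref{th2}. We begin with
tightness and then identify the limit.

\begin{proposition}\label{tight}
If $\sigma(f)<\infty$, the laws of the processes $F_n$ are tight in
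$C([0,\infty))$.
\end{proposition}

\begin{proof}
Proposition \ref{energy} with $\phi=\one_{[na,nb]}$ gives
$\E(F_n(b)-F_n(a))^{2k}\le c\,(b-a)^{k\theta}$ for $0\le a<b$. Since $F_n(0)=0$,
Kolmogorov's criterion applies as soon as $k\theta>1$.
\end{proof}

Now fix $\phi$ and $Y$ as in \eqref{phi}, take $T>\max_jb_j$, and write
\[
X_n(f)=\sum_{j=1}^Na_jF_n(b_j)=n^{-\theta/2}\int_0^\infty\phi(s/n)f(B(s))\,ds .
\]

\begin{proposition}\label{moments}
Let $f\in L^1(\R^d)$ be real, and suppose that $\widehat f(x)=0$ for $|x|\le2r$,
where $r>0$. Then $\E X_n(f)^m\to\sigma(f)^m\,\E Y^m$ for every $m\ge1$.
\end{proposition}

\begin{proof}
\textit{Step 1.} Express $\E X_n(f)^m$ by \eqref{moment}. For
$S\subset\{1,\dots,m\}$, let $I_n(S)$ be the contribution of the region where
$|x_i|\le r$ for $i\in S$ and $|x_i|>r$ for $i\notin S$. If $S$ contains $m$, or
contains two consecutive integers, then one of the factors
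$\widehat f(x_i-x_{i+1})$ vanishes on this region, and $I_n(S)=0$. For the other sets
$S$ we use $|\widehat f|\le\|f\|_{L^1}$ and \eqref{gaps}. By \eqref{rho} and $1/H>d$,
the integral of $\rho_{nT}$ is $O(n^\theta)$ over $\{|x|\le r\}$ and $O(1)$ over
$\{|x|>r\}$. Hence
\[
|I_n(S)|\le c\,n^{\theta(|S|-m/2)} .
\]
A subset of $\{1,\dots,m-1\}$ without consecutive elements has fewer than $m/2$
elements, unless $m=2k$ and the subset is $S_0=\{1,3,\dots,2k-1\}$. So the odd
moments tend to $0$, and for $m=2k$ only $I_n(S_0)$ remains.

\smallskip
\textit{Step 2.} In $I_n(S_0)$ make the change of variables \eqref{change}. Its
Jacobian $n^{k(1-Hd)}$ cancels the normalization $n^{-k\theta}$. With $y_{k+1}=0$,
we find that $I_n(S_0)$ is $(2k)!\,(2\pi)^{-2kd}$ times the integral of
\[
\Psi_{2k}(s^n,x^n)\prod_{j=1}^k
\phi\Big(\frac{s^n_{2j-1}}n\Big)\phi\Big(\frac{s^n_{2j}}n\Big)\,
\widehat f\Big(\frac{y_j}{n^H}-z_j\Big)\widehat f\Big(z_j-\frac{y_{j+1}}{n^H}\Big)\,
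\one_{\{|y_j|\le rn^H,\ |z_j|>r\}}
\]
with respect to $d\tau\,dv\,dy\,dz$. By \eqref{lndp}, the modulus of this function is
at most
\[
c\prod_{j=1}^k\one_{\{\tau_j\le T\}}\,e^{-\kappa|y_j|^2\tau_j^{2H}}\,
\one_{\{|z_j|>r\}}\,e^{-\kappa|z_j|^2v_j^{2H}},
\]
which does not depend on $n$ and is integrable by \eqref{rho}. Now $\widehat f$ is
continuous and vanishes on $\{|z|\le r\}$, $\widehat f(-z)=\overline{\widehat f(z)}$,
and $\phi$ has finitely many jumps. Together with Lemma \ref{indep}, this shows
that the integrand converges almost everywhere to
\[
\Psi_k(t,y)\prod_{j=1}^k\phi(t_j)^2\,|\widehat f(z_j)|^2e^{-\frac12|z_j|^2v_j^{2H}} .
\]
By \eqref{sigma}, each pair $(v_j,z_j)$ contributes the factor
$\frac12(2\pi)^d\sigma(f)^2$ to the integral of this limit. Dominated convergence
and \eqref{Ymom} now give
\[
\lim_{n\to\infty}I_n(S_0)=\frac{(2k)!\,\sigma(f)^{2k}}{2^k(2\pi)^{kd}}
\int_{D_k}\int_{\R^{kd}}\prod_{j=1}^k\phi(t_j)^2\,\Psi_k(t,y)\,dy\,dt
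=\sigma(f)^{2k}\,\E Y^{2k}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems \ref{th1} and \ref{th2}]
Let $\sigma(f)<\infty$ and $\varepsilon>0$, and take $g$ from Lemma \ref{dense}. By
Proposition \ref{moments}, Lemma \ref{limit} and the method of moments, $X_n(g)$
converges in law to $\sigma(g)Y$. Proposition \ref{energy} with $k=1$, applied to
$f-g$, gives $\E|X_n(f)-X_n(g)|\le c\,\varepsilon$ with $c$ independent of $n$ and
$\varepsilon$. Also $|\sigma(f)-\sigma(g)|\le\varepsilon$. Therefore
\[
\limsup_{n\to\infty}\big|\E e^{\iota X_n(f)}-\E e^{\iota\sigma(f)Y}\big|
\le(c+\E|Y|)\,\varepsilon .
\]
Since $\varepsilon$, the $a_j$ and the $b_j$ are arbitrary, the finite-dimensional
distributions of $F_n$ converge to those of $\sigma(f)W(L_\cdot(0))$. With
Proposition \ref{tight} this proves Theorem \ref{th2}, and Theorem \ref{th1} follows
by Lemma \ref{constant}.
\end{proof}

\end{document}
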